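\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\bf #1:}}{\ $\diamond$\medskip}

\begin{document}

\title{Moebius fillings of complete quasi-metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas asked whether the Moebius structure on the boundary of a boundary continuous Gromov hyperbolic space admits a functorial filling by another such space. He constructed one for compact boundaries with the antipodal property.

\medskip

We remove both hypotheses. The Moebius structures in question are exactly those of bounded, complete, continuous quasi-metrics. Each has a functorial boundary continuous filling, and also a functorial injective filling. Both have the smallest possible hyperbolicity constant, which we compute from the cross-ratio. Each such structure also bounds a geodesic, contractible, boundary continuous space.

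\medskip

We determine exactly when the injective filling is boundary continuous. This is so for all compact spaces and all metric spaces. Under this condition we extend the equivalence between boundaries and maximal Gromov hyperbolic spaces to non-proper spaces, and we show by an example that it can fail otherwise.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

Each point $x$ of a Gromov hyperbolic space $X$ determines a visual quasi-metric $\rho_x=e^{-(.|.)_x}$ on $\partial X$. If $X$ is boundary continuous, then the cross-ratio
$$
[\xi,\xi',\eta,\eta']=\frac{\rho_x(\xi,\eta)\rho_x(\xi',\eta')}{\rho_x(\xi,\eta')\rho_x(\xi',\eta)}
$$
does not depend on $x$, so $\partial X$ carries a Moebius structure. The \emph{inverse problem of Moebius geometry}, in Buyalo's terminology \cite{buyalo}, asks which Moebius structures arise in this way. Biswas \cite{biswas} asks in addition for a filling that is functorial, so that Moebius maps extend to isometries.

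\medskip

Several cases are known. Beyrer and Schroeder \cite{beyrer} fill complete ultrametric spaces by trees. Miao and Schroeder \cite{miao} fill complete Ptolemy spaces using the cone of Bonk and Schramm \cite{bonk}; their filling depends on the choice of a point at infinity and is in general not geodesic. Buyalo \cite{buyalo} treats a class of Moebius structures on the circle which contains a neighbourhood of the standard one.

The result closest to ours is \cite[Theorems 1.1 and 1.2]{biswas}. It concerns a compact space $Z$ with a continuous quasi-metric $\rho$ that is \emph{antipodal}, meaning that $\max_\eta\rho(\xi,\eta)=1$ for every $\xi$. Such a space has a functorial, proper, geodesically complete, boundary continuous filling $\MM(Z)$. Hyperbolicity is proved there by contradiction, with no explicit constant. The sequels \cite{bp1,bp2} also work with compact antipodal spaces. We shall assume neither compactness nor antipodality.

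\medskip

We fix some conventions. For a symmetric function $r\ge0$ of two variables, consider the inequality
\begin{equation}\label{four}
r(x,y)\,r(z,w)\le \Phi\big(r(x,z)\,r(y,w),\ r(x,w)\,r(y,z)\big)\qquad\text{for all }x,y,z,w.
\end{equation}
For a metric space $X$, let $\delta(X)$ be the least $\delta\geq0$ such that $r=e^{d/2}$ satisfies \eqref{four} with $\Phi(s,t)=e^\delta\max\{s,t\}$. This is the best constant in the inequality $(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta$. We call $X$ \emph{hyperbolic} if $\delta(X)<\infty$; it need not be geodesic.

As in \cite{bs}, the boundary $\partial X$ consists of classes of Gromov sequences, and $(\xi|\eta)_x=\inf\liminf(x_n|y_n)_x$, the infimum being over sequences $x_n\to\xi$, $y_n\to\eta$. The space is \emph{boundary continuous} if $(x_n|y_n)_x$ converges in $[0,\infty]$ whenever $x\in X$ and the sequences $x_n,y_n\in X$ converge in $X\cup\partial X$.

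A \emph{$K$-quasi-metric} on $Z$ is a symmetric function $\rho\geq0$ which vanishes exactly on the diagonal and satisfies $\rho(\xi,\eta)\le K\max\{\rho(\xi,\zeta),\rho(\zeta,\eta)\}$. By Frink's theorem some power $\rho^\epsilon$ is bi-Lipschitz to a metric \cite[Section 2.2]{bs}, which defines the topology and the Cauchy sequences. We say that $(Z,\rho)$ is \emph{admissible} if $Z$ is complete and has at least four points, and $\rho$ is a bounded quasi-metric which is continuous on $Z\times Z$. An admissible space is \emph{regular} if
\begin{equation}\label{reg}
\lim_{\xi'\to\xi}\ \sup_{\eta\in Z}\big(\rho(\xi',\eta)-\rho(\xi,\eta)\big)=0\qquad\text{for every }\xi\in Z.
\end{equation}
This is automatic if $Z$ is compact, or if $\rho$ is a power of a metric.

Let $\delta(Z)$ be the least $\delta\geq 0$ such that $r=\rho$ satisfies \eqref{four} with $\Phi(s,t)=e^\delta\max\{s,t\}$. It depends only on the cross-ratio. A \emph{Moebius filling} of $Z$ is a hyperbolic space $X$ with a bijection $\partial X\to Z$ which carries the cross-ratio of every $\rho_x$ to that of $\rho$. A choice of fillings is \emph{functorial} if each Moebius bijection induces an isometry with that boundary map, compatibly with composition. Our main result is the following.

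\begin{theorem}\label{main1}
Let $Z$ be admissible. Every Moebius filling $X$ of $Z$ has $\delta(X)\ge\delta(Z)$. There are functorial Moebius fillings $\FF(Z)$ and $\MM(Z)$, roughly isometric to each other, with
$$
\delta(\FF(Z))=\delta(\MM(Z))=\delta(Z)
$$
and with the following properties.
\begin{enumerate}
\item $\FF(Z)$ is boundary continuous.
\item $\MM(Z)$ is injective, and hence complete, geodesic and contractible.
\item $\MM(Z)$ is boundary continuous if and only if $Z$ is regular.
\end{enumerate}
\end{theorem}

For a $K$-quasi-metric this gives $\delta(\MM(Z))\le2\log K$, which is sharp even for antipodal spaces (Lemma \ref{K}).

Admissibility is not a restriction: it is exactly what a boundary must satisfy. The next theorem solves the inverse problem, even with the visual quasi-metric prescribed and not just its cross-ratio.

\begin{theorem}\label{main2}
Let $Z$ be a set with at least four points and let $\rho:Z\times Z\to[0,1]$. The following are equivalent.
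\begin{enumerate}
\item $(Z,\rho)$ is admissible.
\item $(Z,\rho)$ is isometric to $(\partial X,\rho_o)$ for some boundary continuous hyperbolic space $X$ and some $o\in X$.
\item The same holds with $X$ geodesic and contractible.
\end{enumerate}
\end{theorem}

Thus $\FF(Z)$ answers the question of \cite{biswas} for every boundary with at least four points. In the compact case the antipodal hypothesis turns out to be only a normalization. Following \cite{biswas}, a \emph{separating function} is a continuous symmetric function $\rho\ge0$ which vanishes exactly on the diagonal.

\begin{theorem}\label{main3}
Every separating function on a compact metrizable space $Z$ with at least four points is Moebius equivalent to an antipodal one, and $\MM(Z)$ is the Moebius space of that antipodal function in the sense of \cite{biswas}.
\end{theorem}

Hence the results of \cite{biswas} on antipodal spaces apply to all compact spaces with a separating function. In particular $\MM(Z)$ is then proper and geodesically complete. For finite $Z$, compare the parametrization of Moebius classes in \cite{bp1}.

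Taking $\Phi(s,t)=s+t$ in \eqref{four} gives the \emph{Ptolemy inequality} when $r=\rho$. When $r=e^{d/2}$ it gives \emph{strong hyperbolicity} (with parameter $1$) in the sense of Nica and \v{S}pakula \cite{nica}. We obtain a geodesic and functorial form of the theorem of Miao and Schroeder.

\begin{theorem}\label{main4}
An admissible space $Z$ satisfies the Ptolemy inequality if and only if $\MM(Z)$ is strongly hyperbolic. In this case $Z$ is regular.
\end{theorem}

We turn to maximality. Call a boundary continuous hyperbolic space $X$ \emph{almost geodesically complete} if
$$
\inf_{\eta\in\partial X}(y|\eta)_x=0\qquad\text{for all }x\in X,\ y\in X\cup\partial X.
$$
Let $\GG$ be the class of such spaces whose boundary is a regular admissible space. Apart from spaces with fewer than four boundary points, it contains the proper, geodesically complete, boundary continuous hyperbolic spaces studied in \cite{biswas}, and all complete, geodesically complete CAT($-1$) spaces. We say that $X\in\GG$ is \emph{maximal} if, for every $Y\in\GG$, every Moebius bijection $\partial Y\to\partial X$ extends to an isometric embedding $Y\to X$. The following extends \cite[Theorems 1.3 and 1.5]{biswas}, and the hyperbolic case of \cite[Theorems 1.9 and 1.10]{biswas}, to non-proper spaces and to Moebius maps that need not be onto.

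\begin{theorem}\label{main5}
Let $Z$ be a regular admissible space and let $X\in\GG$.
\begin{enumerate}
\item $\MM(Z)\in\GG$, and every Moebius embedding $\partial X\to Z$ extends to an isometric embedding $X\to\MM(Z)$.
\item $\MM(\partial X)$ is the injective hull of $X$, and $X$ is maximal if and only if it is injective.
\item The functor $\MM$ is an equivalence from regular admissible spaces and Moebius bijections to maximal spaces and isometries.
\end{enumerate}
\end{theorem}

Regularity cannot simply be dropped from this theory.

\begin{theorem}\label{main6}
There is an admissible space which has no geodesic, almost geodesically complete, boundary continuous Moebius filling.
\end{theorem}

For regular $Z$, the space $\MM(Z)$ is at once functorial, geodesic and boundary continuous. For other $Z$, Theorems \ref{main1} and \ref{main2} give any two of these three properties. We do not know whether all three can then be had together: the space $\FF(Z)$ is only roughly geodesic.

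\medskip

In place of the antipodal flow of \cite{biswas} we use the tight span of Isbell \cite{isbell} and Dress \cite{dress}, applied to $2\log\rho$. Tight spans of functions that are not metrics appear in the work of Dress and Terhalle \cite{dt}, Hirai \cite{hirai}, and Bryant, Huber, Moulton and Spillner \cite{bhms}. Lemmas \ref{retract}, \ref{inj} and \ref{transfer} adapt known arguments about tight spans, for which see also Lang \cite{lang}. The space $\FF(Z)$ is similar in spirit to Bowditch's space of triples \cite{bowditch} and to Mineyev's flow space \cite{mineyev}.

\section{Weights and the Moebius space $\MM(Z)$.}

In this section $(Z,\rho)$ is either admissible, or a compact metrizable space with at least four points and a separating function. In both cases, for any $a\ne b$,
\begin{equation}\label{two}
\inf_{\xi\in Z}\max\{\rho(\xi,a),\rho(\xi,b)\}>0.
\end{equation}
After rescaling we assume from now on that $\rho\le1$, and we put
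$$
c=2\log\rho:Z\times Z\to[-\infty,0].
$$
For a real function $f$ on $Z$, write $\rho^f(\xi,\eta)=e^{-(f(\xi)+f(\eta))/2}\rho(\xi,\eta)$. This has the same cross-ratio as $\rho$.

\begin{definition}{\bf (Weights)}
A weight is a function $u:Z\to(-\infty,+\infty]$ which is bounded below and somewhere finite. For weights $u,v$ we set $m(u)=-\inf u$ and
$$
u^*(\xi)=\sup_{\eta}\big(c(\xi,\eta)-u(\eta)\big),\qquad
\pair{u,v}=\sup_{\xi,\eta}\big(c(\xi,\eta)-u(\xi)-v(\eta)\big).
$$
\end{definition}

The pairing is symmetric, and $\pair{u,v}=\sup(v^*-u)$. By \eqref{two}, $u^*$ is bounded whenever $u$ is finite at two points. On bounded functions, $f\mapsto f^*$ reverses order and is $1$-Lipschitz for the sup norm.

\begin{definition}{\bf (Moebius space)}
Let $\Delta$ be the set of bounded functions $f$ with $f\ge f^*$, that is, with $f(\xi)+f(\eta)\ge c(\xi,\eta)$ for all $\xi,\eta$. Let
$$
\MM(Z)=\{f\in\Delta\mid f=f^*\},\qquad d(f,g)=\|f-g\|_\infty.
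$$
\end{definition}

A bounded function $f$ belongs to $\MM(Z)$ exactly when $\sup_\eta\rho^f(\xi,\eta)=1$ for all $\xi$. No continuity is required of $f$. Since $0\in\Delta$, the next lemma shows that $\MM(Z)$ is nonempty.

\begin{lemma}\label{retract}
There is a $1$-Lipschitz retraction $p:\Delta\to\MM(Z)$ with $p(h)\le h$.
\end{lemma}

\begin{pf}
Let $q(h)=(h+h^*)/2$. Both $h(\xi)+h^*(\eta)$ and $h^*(\xi)+h(\eta)$ are at least $c(\xi,\eta)$, so $q$ maps $\Delta$ into itself. It is $1$-Lipschitz, fixes $\MM(Z)$, and satisfies $q(h)\le h$. The iterates $h_k=q^k(h)$ decrease, and $h_k\ge h_k^*\ge h^*$. They therefore converge pointwise to some $f\in\Delta$. Since $h_k^*\le f^*$, we have $f\le h_{k+1}\le(h_k+f^*)/2$. In the limit $f\le f^*$. Put $p(h)=f$.
\end{pf}

\begin{lemma}\label{inj}
For $f,g\in\MM(Z)$ we have $d(f,g)=\sup(g-f)=\pair{f,g}$. The space $\MM(Z)$ is injective.
\end{lemma}

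\begin{pf}
We have $\sup(g-f)=\pair{f,g}=\sup(f-g)$, which proves the first claim.

By \cite{ap}, injectivity is equivalent to the statement that closed balls $B(f_i,r_i)$ with $r_i+r_j\ge d(f_i,f_j)$ always have a common point. Given such balls, let $h=\inf_i(f_i+r_i)$. Then $f_j-r_j\le h\le f_j+r_j$ for each $j$, so $h$ is bounded. Moreover
$$
f_i(\xi)+r_i+f_j(\eta)+r_j\ge f_j(\xi)+f_j(\eta)\ge c(\xi,\eta),
$$
so $h\in\Delta$. Finally, $d(f_i,p(h))=\sup(p(h)-f_i)\le r_i$ for all $i$.
\end{pf}

\begin{lemma}\label{ray}
For $f\in\MM(Z)$, $\xi\in Z$ and $t\ge0$, there is $g\in\MM(Z)$ with $d(f,g)=t$ and $g(\xi)=f(\xi)-t$.
\end{lemma}

\begin{pf}
Let $h(\xi)=f(\xi)-t$, and let $h=f+t$ elsewhere. As $c(\xi,\xi)=-\infty$, we have $h\in\Delta$. For $g=p(h)$ we get $t\le f(\xi)-g(\xi)\le d(f,g)=\sup(g-f)\le t$.
\end{pf}

\begin{lemma}\label{transfer}
Let $\Phi(s,t)$ be $e^\delta\max\{s,t\}$ or $s+t$. If $\rho$ satisfies \eqref{four}, then so does $r(u,v)=e^{\pair{u,v}/2}$ on the set of all weights.
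\end{lemma}

\begin{pf}
Multiply \eqref{four} for $\xi_1,\dots,\xi_4$ by $\prod_i e^{-u_i(\xi_i)/2}$. As $\Phi$ is homogeneous and monotone, the right side is then at most
$$
\Phi\big(r(u_1,u_3)r(u_2,u_4),\ r(u_1,u_4)r(u_2,u_3)\big).
$$
The supremum of the left side over the $\xi_i$ is $r(u_1,u_2)r(u_3,u_4)$.
\end{pf}

\begin{lemma}\label{K}
If $\rho$ is a $K$-quasi-metric then $\delta(Z)\le2\log K$. For each $K\geq1$, equality holds for some antipodal space.
\end{lemma}

\begin{pf}
The inequality is standard. By symmetry we may suppose that $\rho(x,z)$ is the least of the four distances on the right of \eqref{four}. Then $\rho(x,y)\le K\rho(y,z)$ and $\rho(z,w)\le K\rho(x,w)$. For equality, take the vertices of a square, with $\rho=1$ on the diagonals and $\rho=1/K$ on the sides.
\end{pf}

\begin{lemma}\label{cont}
Every $f\in\MM(Z)$ is lower semicontinuous. If \eqref{reg} holds, then $f$ is continuous.
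\end{lemma}

\begin{pf}
The function $e^{f(\xi)/2}=\sup_\eta\rho(\xi,\eta)e^{-f(\eta)/2}$ is a supremum of continuous functions of $\xi$. The same formula gives
$$
e^{f(\xi')/2}-e^{f(\xi)/2}\le e^{m(f)/2}\sup_\eta\big(\rho(\xi',\eta)-\rho(\xi,\eta)\big),
$$
so \eqref{reg} implies upper semicontinuity.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main3}]
Uniform continuity gives \eqref{reg}, so each $f\in\MM(Z)$ is continuous. The supremum $\sup_\eta\rho^f(\xi,\eta)=1$ is then attained, and $\rho^f$ is antipodal.

Conversely, by \cite[Lemma 2.2]{biswas} any separating function with the cross-ratio of $\rho$ equals $\rho^f$ for a unique continuous $f$. If it is antipodal, then $f\in\MM(Z)$. The distance between $\rho^f$ and $\rho^g$ in \cite{biswas} is the sup norm of $\log(d\rho^g/d\rho^f)=f-g$, so the two metrics agree.
\end{pf}

\begin{lemma}\label{deriv}
Let $\phi:Z\to Z'$ be a Moebius embedding of admissible spaces. There is a unique function $\tau$ on $Z$ with
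$$
c'(\phi\xi,\phi\eta)=c(\xi,\eta)+\tau(\xi)+\tau(\eta).
$$
It is bounded and continuous, and $\phi$ is bi-Lipschitz.
\end{lemma}

\begin{pf}
Put $e(\xi,\eta)=c'(\phi\xi,\phi\eta)-c(\xi,\eta)$ for $\xi\ne\eta$. We must have $2\tau(\xi)=e(\xi,\eta)+e(\xi,\eta')-e(\eta,\eta')$ for distinct $\xi,\eta,\eta'$. By equality of cross-ratios this expression is independent of $\eta,\eta'$, and it defines a solution, as in \cite[Lemma 2.2]{biswas}. For $a\ne b$ we have
$$
e^{\tau(\xi)/2}\max\{\rho(\xi,a),\rho(\xi,b)\}
=\max\{e^{-\tau(a)/2}\rho'(\phi\xi,\phi a),\ e^{-\tau(b)/2}\rho'(\phi\xi,\phi b)\}.
$$
By \eqref{two} both maxima are bounded above and away from zero. So $\tau$ is bounded and $\phi$ is bi-Lipschitz. The same identity then shows that $\tau$ is continuous.
\end{pf}

\section{Boundaries of spaces of weights.}

We first record the conditions that a boundary must satisfy.

\begin{lemma}\label{nec}
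Let $X$ be hyperbolic, with at least four boundary points, and let $o\in X$.
\begin{enumerate}
\item If $e^{d/2}$ satisfies \eqref{four} with $\Phi$ as in Lemma \ref{transfer}, then so does $\rho_o$.
\item If $X$ is boundary continuous, then $(\partial X,\rho_o)$ is admissible. For $x\in X$ the function $f_x(\xi)=\lim_{y\to\xi}(d(x,y)-d(o,y))$ is then bounded and continuous, and $\rho_x=(\rho_o)^{f_x}$.
\end{enumerate}
\end{lemma}

\begin{pf}
(1) By homogeneity, $r(x,y)=e^{-(x|y)_o}$ satisfies \eqref{four}. Also $\rho_o(\xi,\eta)$ is the supremum of $\limsup r(x_n,y_n)$ over sequences $x_n\to\xi$, $y_n\to\eta$. Choose sequences along which the two factors on the left of \eqref{four} converge to values close to these suprema, and take upper limits.

(2) Now $r$ extends to $X\cup\partial X$ by limits, and it satisfies the quasi-metric inequality there with $K=e^{\delta(X)}$. A sequence in $X$ tends to $\xi$ exactly when $r(x_k,\xi)\to0$.

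Given a Cauchy sequence $\xi_k$, choose $x_k\in X$ with $r(x_k,\xi_k)\le1/k$. This is a Gromov sequence, and its class is the limit of $\xi_k$. Given $\xi_k\to\xi$ and $\eta_k\to\eta$, choose $x_k,y_k\in X$ such that $r(x_k,\xi_k)$, $r(y_k,\eta_k)$ and $|r(x_k,y_k)-\rho_o(\xi_k,\eta_k)|$ are at most $1/k$. Then $x_k\to\xi$ and $y_k\to\eta$, so $\rho_o(\xi_k,\eta_k)\to\rho_o(\xi,\eta)$. Thus $(\partial X,\rho_o)$ is admissible.

The limit $f_x(\xi)=d(o,x)-2(x|\xi)_o$ exists, and $\rho_x=(\rho_o)^{f_x}$ by the definition of the Gromov product. Now apply Lemma \ref{deriv} to the identity map.
\end{pf}

From now on $Z$ is admissible. The \emph{excess} of a weight $u$ is $\hat u=u+m(u)\ge0$. We put
$$
P(u,v)=m(u)+m(v)-\pair{u,v}=\inf_{\xi,\eta}\big(\hat u(\xi)+\hat v(\eta)-c(\xi,\eta)\big).
$$
Note that all three terms in the infimum are nonnegative.

\begin{definition}{\bf (Concentration)}
A sequence of weights $u_n$ concentrates at $\xi\in Z$ if $m(u_n)\to\infty$ and every sequence $\xi_n$ with $\hat u_n(\xi_n)$ bounded converges to $\xi$.
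\end{definition}

This property passes to subsequences. If $\pair{u_n,u_n}$ is bounded above and $m(u_n)\to\infty$, then it is enough to test one sequence of bounded excess, because
$$
c(\xi_n,\xi_n')\le\pair{u_n,u_n}+\hat u_n(\xi_n)+\hat u_n(\xi_n')-2m(u_n).
$$

\begin{lemma}\label{limits}
Suppose that $u_n$ and $v_n$ concentrate at $\xi$ and $\eta$. Then
$$
P(u_n,v_n)\to-c(\xi,\eta)\in[0,\infty].
$$
Let $g$ be a bounded function. If $g$ is lower semicontinuous, then $\sup(g-u_n)-m(u_n)$ has lower limit at least $g(\xi)$. If $g$ is continuous, it converges to $g(\xi)$.
\end{lemma}

\begin{pf}
Testing on points whose excess tends to zero gives $\limsup P(u_n,v_n)\le-c(\xi,\eta)$. Along any subsequence on which $P(u_n,v_n)$ is bounded, choose $\xi_n,\eta_n$ attaining the infimum to within $1/n$. Their excesses are bounded, so $\xi_n\to\xi$ and $\eta_n\to\eta$. Hence $P(u_n,v_n)\ge-c(\xi_n,\eta_n)-1/n\to-c(\xi,\eta)$.

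The second quantity equals $\sup(g-\hat u_n)$. Testing on points whose excess tends to zero gives the lower bound. Points that nearly attain the supremum have bounded excess, which gives the upper bound when $g$ is continuous.
\end{pf}

\begin{prop}\label{bdry}
Let $X$ be a set of weights with a pseudometric $d$ such that $|d(u,v)-\pair{u,v}|$ is bounded on $X\times X$. Suppose that at each point of $Z$ some sequence in $X$ concentrates. Then $X$ is hyperbolic, its Gromov sequences are exactly the concentrating sequences, and the point of concentration identifies $\partial X$ with $Z$.

Suppose further that each $w\in X$ has a real function $b_w$ on $Z$ such that, whenever $u_n,v_n\in X$ concentrate at distinct points $\xi,\eta$,
\begin{align}
d(u_n,w)-m(u_n)&\to b_w(\xi),\label{a}\\
m(u_n)+m(v_n)-d(u_n,v_n)&\to-c(\xi,\eta).\label{b}
\end{align}
Then $X$ is boundary continuous, and its visual quasi-metric at $w$ is $\rho^{b_w}$.
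\end{prop}

\begin{pf}
Hyperbolicity follows from Lemmas \ref{transfer} and \ref{K}. Fix $w\in X$. As $\pair{w,w}$ is finite, $w$ is finite at two points, so $w^*$ is bounded. Hence $d(u,w)=m(u)+O(1)$, and
$$
2(u|v)_w=P(u,v)+O(1).
$$

Let $u_n$ be a Gromov sequence. Then $m(u_n)\to\infty$. Choose $\xi_n$ with $\hat u_n(\xi_n)\le1$. Since $-c(\xi_n,\xi_k)\ge P(u_n,u_k)-2$, the sequence $\xi_n$ is Cauchy, and $u_n$ concentrates at its limit. Conversely, Lemma \ref{limits}, applied to pairs of subsequences, shows that a concentrating sequence is a Gromov sequence. It also shows that two such sequences are equivalent exactly when they concentrate at the same point.

Under the further hypothesis, $2(u_n|v_n)_w\to b_w(\xi)+b_w(\eta)-c(\xi,\eta)$; for $\xi=\eta$ the limit is $+\infty$ by the first part. If $x_n\to x\in X$, then $2(x_n|u_n)_w\to d(x,w)+b_w(\xi)-b_x(\xi)$. This proves the remaining claims.
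\end{pf}

If $d(u,v)=\pair{u,v}$ for $u\ne v$ and every $w^*$ is continuous, then Lemma \ref{limits} gives \eqref{a} and \eqref{b} with $b_w=w^*$. We use this twice in the next section.

\section{Functorial fillings.}

\begin{prop}\label{MZ}
$\MM(Z)$ is a Moebius filling of $Z$, and its visual quasi-metric at $f$ is $\rho^f$. It is boundary continuous if and only if $Z$ is regular.
\end{prop}

\begin{pf}
Fix $f\in\MM(Z)$ and $\xi\ne\eta$. By Lemma \ref{ray} there are $g_n,h_n\in\MM(Z)$ at distance $n$ from $f$ with $g_n(\xi)=f(\xi)-n$ and $h_n(\eta)=f(\eta)-n$. As $m(g_n)\le m(f)+n$, the excess $\hat g_n(\xi)$ is bounded. So $g_n$ concentrates at $\xi$, and likewise $h_n$ at $\eta$. Proposition \ref{bdry} now identifies $\partial\MM(Z)$ with $Z$.

For any sequences $u_n\to\xi$ and $v_n\to\eta$, Lemmas \ref{inj}, \ref{cont} and \ref{limits} give
$$
\liminf 2(u_n|v_n)_f\ge f(\xi)+f(\eta)-c(\xi,\eta).
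$$
On the other hand,
$$
2(g_n|h_n)_f=2n-\pair{g_n,h_n}\le f(\xi)+f(\eta)-c(\xi,\eta).
$$
So the visual quasi-metric at $f$ is $\rho^f$.

If $Z$ is regular, then every $f=f^*$ is continuous, and $\MM(Z)$ is boundary continuous by Proposition \ref{bdry}.

If $Z$ is not regular, there are $\xi_n\to\xi$, points $\eta_n$ and $\kappa>0$ with $\rho(\xi_n,\eta_n)\ge\rho(\xi,\eta_n)+\kappa$. After discarding finitely many terms, the quasi-metric inequality gives $\rho(\xi,\eta_n)\ge\kappa/K$. Since $\rho\le1$, we also have $c(\xi_n,\eta_n)\ge c(\xi,\eta_n)+2\kappa$. Choose $T$ with $T+c(\xi,\eta_n)\ge0$ for all $n$, and define
$$
h(\xi)=-T,\qquad h(\eta)=\max\{0,T+c(\xi,\eta)\}\quad(\eta\ne\xi).
$$
Then $h\in\Delta$. The function $f=p(h)$ has $f(\xi)\le-T$, while
$$
f(\xi_n)\ge c(\xi_n,\eta_n)-h(\eta_n)\ge-T+2\kappa.
$$
Thus $f$ is discontinuous. If $\MM(Z)$ were boundary continuous, then $\rho^f$ would be admissible by Lemma \ref{nec}, and $f$ would be continuous by Lemma \ref{deriv}.
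\end{pf}

The discontinuity comes from taking suprema over non-compact sets. The second filling avoids this by using weights with finite support.

\begin{definition}{\bf (The space $\FF(Z)$)}
Let $\delta=\delta(Z)$. The points of $\FF(Z)$ are the weights $u$ which are finite at exactly two points $a,b$ and satisfy
$$
u(a)+u(b)=c(a,b)-2\delta.
$$
We put $d(u,v)=\pair{u,v}$ for $u\ne v$, and $d(u,u)=0$. If $\delta=0$, we identify points at distance zero.
\end{definition}

\begin{prop}\label{FZ}
$\FF(Z)$ is a boundary continuous Moebius filling of $Z$ with $\delta(\FF(Z))\le\delta(Z)$. It is roughly isometric to $\MM(Z)$.
\end{prop}

\begin{pf}
Every $w\in\FF(Z)$ has $\pair{w,w}=2\delta$. Lemma \ref{transfer} for $u,v,w,w$ reads $\pair{u,v}+\pair{w,w}\le\pair{u,w}+\pair{v,w}+2\delta$. Hence, for all weights $u,v$,
\begin{equation}\label{tri}
\pair{u,v}\le\pair{u,w}+\pair{w,v}.
\end{equation}
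Taking $u=v\in\FF(Z)$ gives $\pair{u,w}\ge\delta$. So $d$ is a metric. The four-point inequality with constant $\delta$ holds for distinct points by Lemma \ref{transfer}, and for other quadruples by the triangle inequality.

Weights supported on $\{a,b\}$ with $u(a)\to-\infty$ concentrate at $a$. Each $w^*$ is the maximum of two functions of the form $c(.,a)-w(a)$, so it is continuous. By Proposition \ref{bdry}, $\FF(Z)$ is a boundary continuous Moebius filling.

Inequality \eqref{tri} also holds for $w\in\MM(Z)$, because
$$
c(\xi,\eta)-u(\xi)-v(\eta)\le(w-u)(\xi)+(w-v)(\eta).
$$
It therefore suffices to show that the relation $\pair{u,f}\le\delta+1$ between $\FF(Z)$ and $\MM(Z)$ involves every point of both spaces. Indeed, by \eqref{tri} this relation distorts the pairing by at most $2\delta+2$.

Given $u\in\FF(Z)$, let $h$ equal $u+\delta$ on the support of $u$ and a large constant elsewhere. Then $h\in\Delta$, and $\pair{u,p(h)}=\sup(p(h)-u)\le\delta$. Given $f\in\MM(Z)$, choose $a,b$ with $f(a)+f(b)\le c(a,b)+1$. The point $u\in\FF(Z)$ supported on $\{a,b\}$ with $u(a)=f(a)-\delta$ then has $\pair{u,f}\le\delta+1$.
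\end{pf}

\begin{pf}[Proof of Theorem \ref{main1}]
The bound $\delta(X)\ge\delta(Z)$ is Lemma \ref{nec}(1). Lemmas \ref{inj} and \ref{transfer} give $\delta(\MM(Z))\le\delta(Z)$. Injective spaces are complete, geodesic and contractible \cite{lang}. In view of Propositions \ref{MZ} and \ref{FZ}, only functoriality remains.

For a Moebius bijection $\phi:Z\to Z'$, take $\tau$ from Lemma \ref{deriv} and put
$$
\phi_*u=(u+\tau)\circ\phi^{-1}.
$$
This map preserves the pairing and commutes with $u\mapsto u^*$. It restricts to isometries $\MM(Z)\to\MM(Z')$ and $\FF(Z)\to\FF(Z')$. Since $\tau$ is bounded and $\phi$ is bi-Lipschitz, it takes sequences concentrating at $\xi$ to sequences concentrating at $\phi\xi$. Uniqueness of $\tau$ gives $(\psi\phi)_*=\psi_*\phi_*$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main4}]
The two implications are Lemma \ref{transfer} and Lemma \ref{nec}(1), with $\Phi(s,t)=s+t$. Strongly hyperbolic spaces are boundary continuous \cite[Theorem 4.2]{nica}, so Proposition \ref{MZ} gives regularity.
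\end{pf}

\section{Geodesic fillings with a prescribed visual quasi-metric.}

To make a filling both geodesic and boundary continuous, we approximate $c$ from above by better behaved functions $c_t$. A point at depth $t$ is then only required to be minimal with respect to $c_t$.

Choose a metric $\sigma$ on $Z$, of diameter at most $1/2$, which is bi-Lipschitz to $\rho^\epsilon$. Put $\ell=(2/\epsilon)\log\sigma+A$, with $A$ so large that $\ell\ge c$ and $\sup_\eta\ell(\xi,\eta)\ge0$ for all $\xi$. Off the diagonal, $\beta=c-\ell$ is continuous, and $-B\le\beta\le0$ for some $B$. For $t\in\mathbb R$ let $t^+=\max\{t,0\}$, and define
\begin{align*}
\beta_t(\xi,\eta)&=\max\Big\{-t^+,\ \sup_{\xi'\ne\eta'}\big[\beta(\xi',\eta')-t^+\big(\sigma(\xi,\xi')+\sigma(\eta,\eta')\big)\big]\Big\},\\
c_t&=\min\{0,\ \ell+\beta_t\}.
\end{align*}

\begin{lemma}\label{ct}
The functions $c_t\le0$ are symmetric, and have the following properties.
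\begin{enumerate}
\item $c\le c_t\le c+B$, and $\sup_\eta c_0(\xi,\eta)=0$ for all $\xi$.
\item As functions of $t$, $c_t$ is nonincreasing and $c_t+t$ is nondecreasing.
\item For each $s$, the functions $e^{c_t(\xi,.)/2}$ with $t\le s$ and $\xi\in Z$ have a common modulus of continuity with respect to $\sigma$.
\item If $t_n\to\infty$, $\xi_n\to\xi$ and $\eta_n\to\eta\ne\xi$, then $c_{t_n}(\xi_n,\eta_n)\to c(\xi,\eta)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Item (1) holds because $\beta\le\beta_t\le0$ and $\beta_0=0$. Item (2) holds because $\sigma(\xi,\xi')+\sigma(\eta,\eta')\le1$. For (3), note that $e^{c_t/2}=\min\{1,e^{A/2}\sigma^{1/\epsilon}e^{\beta_t/2}\}$, where $\beta_t\le0$ is $t^+$-Lipschitz in each variable. For (4), boundedness of $\beta$ forces the near-maximizers $(\xi',\eta')$ to converge to $(\xi,\eta)$, where $\beta$ is continuous.
\end{pf}

For bounded $f$ define
$$
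f^\sharp(\eta)=\sup_\xi\big(c_{-f(\xi)}(\xi,\eta)-f(\xi)\big).
$$
By Lemma \ref{ct}, the map $f\mapsto f^\sharp$ reverses order and is $1$-Lipschitz. Also $f^*\le f^\sharp\le f^*+B$ and $0^\sharp=0$.

Let $\CC_s$ be the set of bounded continuous $f$ with $f(\xi)+f(\eta)\ge c_s(\xi,\eta)$ for all $\xi,\eta$. These sets are convex and increase with $s$, so their union $\CC\subset\Delta$ is convex. Our filling is
$$
X=\{f\in\CC\mid f\le f^\sharp\},\qquad d(f,g)=\|f-g\|_\infty,
$$
with basepoint $0\in X$.

\begin{lemma}\label{R}
There is a $1$-Lipschitz retraction $R:\CC\to X$ with $R(f)\le f$. In particular $X$ is geodesic and contractible.
\end{lemma}

\begin{pf}
Let $q(f)=\frac12(f+\min\{f,f^\sharp\})$. This map is $1$-Lipschitz, fixes $X$, and satisfies $q(f)\le f$. Given $f\in\CC$, choose $s$ with $f\in\CC_s$ and $f^*\ge-s$. We show by induction that $f_k=q^k(f)$ lies in $\CC_s$.

Suppose $f_k\in\CC_s$. Then $f_k\ge f_k^*\ge f^*\ge-s$, so only functions $c_t$ with $t\le s$ enter the definition of $f_k^\sharp$. This has two consequences. First,
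$$
f_k(\xi)+\min\{f_k,f_k^\sharp\}(\eta)\ge c_s(\xi,\eta),
$$
and symmetrizing gives $f_{k+1}(\xi)+f_{k+1}(\eta)\ge c_s(\xi,\eta)$. Second, by Lemma \ref{ct}(3) and the bound $f_k^\sharp\ge-s$, the function $f_k^\sharp$ has a modulus of continuity $\omega$ independent of $k$. So $f_{k+1}\in\CC_s$, and inductively
$$
|f_k(\xi)-f_k(\xi')|\le\max\{|f(\xi)-f(\xi')|,\ \omega(\sigma(\xi,\xi'))\}.
$$

The decreasing limit $R(f)$ of the $f_k$ is therefore continuous, and lies in $\CC_s$. As $f_k^\sharp\le R(f)^\sharp$, we have $R(f)\le f_{k+1}\le\frac12(f_k+R(f)^\sharp)$. Hence $R(f)\in X$. The map $R$ is a pointwise limit of $1$-Lipschitz maps, so it is $1$-Lipschitz. Applying it to straight segments gives geodesics and a contraction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main2}]
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{nec}. Assume (1). We verify the hypotheses of Proposition \ref{bdry} for $X$, with $b_w=w$. The visual quasi-metric at $0$ will then be $\rho$, which proves (3).

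For $f\in X$ we have $f^*\le f\le f^*+B$. Hence $\pair{f,g}\le d(f,g)\le\pair{f,g}+B$ on $X$.

Given $\xi\in Z$ and $n\geq1$, take an open set $U\ni\xi$ with $c_0\le-2n$ on $U\times U$. Take a continuous $h:Z\to[-n,n]$ with $h(\xi)=-n$ and $h=n$ outside $U$. Then $h\in\CC_0$. Since $R(h)\le h$ and $d(R(h),0)\le n$, the function $R(h)$ attains its minimum $-n$ at $\xi$. These functions concentrate at $\xi$ as $n\to\infty$.

Now let $u_n,v_n\in X$ concentrate at $\xi\ne\eta$. To prove \eqref{a}, fix $w\in X\cap\CC_s$. By Lemma \ref{limits}, $\sup(w-u_n)-m(u_n)\to w(\xi)$. As $u_n\le u_n^\sharp$,
$$
\sup(u_n-w)\le\sup_{\zeta,\zeta'}\big(c_{-u_n(\zeta)}(\zeta,\zeta')-u_n(\zeta)-w(\zeta')\big).
$$
A term with $-u_n(\zeta)\ge s$ is at most $w(\zeta)-u_n(\zeta)$, because $w\in\CC_s$. Every other term is at most $s+\|w\|_\infty$. So $d(u_n,w)=\sup(w-u_n)$ for large $n$, and \eqref{a} follows.

The left side of \eqref{b} is at most $P(u_n,v_n)$, which tends to $-c(\xi,\eta)$. For the opposite bound, $v_n\le v_n^\sharp$ gives
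$$
m(u_n)+m(v_n)-\sup(v_n-u_n)\ge\inf_{\xi',\eta'}\big(\hat u_n(\xi')+\hat v_n(\eta')-c_{-v_n(\eta')}(\xi',\eta')\big).
$$
This infimum is at most $P(u_n,v_n)$, so points $\xi_n,\eta_n$ attaining it to within $1/n$ have bounded excess. Thus $\xi_n\to\xi$, $\eta_n\to\eta$ and $-v_n(\eta_n)\to\infty$. By Lemma \ref{ct}(4), the lower limit of the infimum is at least $-c(\xi,\eta)$. The same holds with $u_n$ and $v_n$ exchanged, which proves \eqref{b}.
\end{pf}

\section{Maximal spaces and injective hulls.}

The first lemma is the non-proper form of the visual embedding of \cite{biswas}.

\begin{lemma}\label{visual}
Let $X$ be an almost geodesically complete, boundary continuous hyperbolic space with at least four boundary points, and let $Z=(\partial X,\rho_o)$. Then $i_X:x\mapsto f_x$ is an isometric embedding $X\to\MM(Z)$ whose boundary map is the identity.
\end{lemma}

\begin{pf}
The hypothesis for $y=\xi\in\partial X$ says that $\sup_\eta\rho_x(\xi,\eta)=1$. So $f_x\in\MM(Z)$. For $y\in X$ we have
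\begin{equation}\label{gp}
2(y|\eta)_x=d(x,y)+f_x(\eta)-f_y(\eta),
\end{equation}
so the hypothesis gives $\sup(f_y-f_x)=d(x,y)$. Thus $i_X$ is isometric.

Since $f_o=0$, we get $m(f_x)=d(o,x)$ and $\hat f_x(\eta)=2d(o,x)-2(x|\eta)_o$. Suppose that $x_n\to\xi$ and that $\hat f_{x_n}(\eta_n)$ is bounded. Then $(x_n|\eta_n)_o\to\infty$, so $\eta_n\to\xi$. Hence $f_{x_n}$ concentrates at $\xi$.
\end{pf}

\begin{lemma}\label{embed}
Every Moebius embedding $Z\to Z'$ of admissible spaces extends to an isometric embedding $\MM(Z)\to\MM(Z')$.
\end{lemma}

\begin{pf}
By Lemma \ref{deriv} and functoriality, we may assume that $Z\subset Z'$ carries the restricted quasi-metric. Extend $f\in\MM(Z)$ to a function $\tilde f$ on $Z'$ by the constant $\max\{m(f),0\}$. Then $\tilde f$ lies in the set $\Delta$ of $Z'$, and $j(f)=p(\tilde f)$ defines a $1$-Lipschitz map $\MM(Z)\to\MM(Z')$.

The restriction $g=j(f)|_Z$ satisfies $f\ge g\ge g^*\ge f^*=f$. So $j(f)$ extends $f$, and $j$ is isometric. In both spaces $m$ differs by a bounded amount from the distance to a basepoint, so $m(j(f))=m(f)+O(1)$. Points of bounded excess for $f_n$ therefore have bounded excess for $j(f_n)$, and $j$ preserves the point of concentration.
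\end{pf}

\begin{pf}[Proof of Theorem \ref{main5}]
(1) The space $\MM(Z)$ is boundary continuous by Proposition \ref{MZ}. In it we have
$$
2(g|\eta)_f=d(f,g)+f(\eta)-g(\eta),\qquad 2(\xi|\eta)_f=f(\xi)+f(\eta)-c(\xi,\eta).
$$
Both have infimum zero over $\eta$, so $\MM(Z)\in\GG$. The extension statement follows from Lemmas \ref{visual} and \ref{embed}.

(2) We must show that no proper injective subspace of $\MM(\partial X)$ contains $i_X(X)$. Any injective subspace containing $i_X(X)$ is the image of a $1$-Lipschitz retraction $\pi$. Let $g\in\MM(\partial X)$ and $x_n\to\xi$. All functions in $\MM(\partial X)$ are continuous, so by \eqref{a},
$$
(\pi g)(\xi)=\lim\big(d(\pi g,f_{x_n})-m(f_{x_n})\big)\le\lim\big(d(g,f_{x_n})-m(f_{x_n})\big)=g(\xi).
$$
Thus $d(g,\pi g)=\sup(\pi g-g)\le0$, and $\pi$ is the identity. So $\MM(\partial X)$ is the injective hull of $X$, and $X$ is injective exactly when $i_X$ is onto.

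If $i_X$ is onto, then $X$ is maximal by (1). Conversely, if $X$ is maximal, the identity of $\partial X$ extends to an isometric embedding $G:\MM(\partial X)\to X$. The map $i_X\circ G$ is isometric and fixes the boundary, so it preserves the visual quasi-metric of each point. Since $\rho^f$ determines $f$, this map is the identity, and $i_X$ is onto.

(3) By (1) each $\MM(Z)$ is maximal, and by (2) every maximal space is of this form. An isometry $\MM(Z)\to\MM(Z')$ has a Moebius boundary map $\phi$, and the argument just given shows that it equals $\phi_*$.
\end{pf}

We finish with the example.

\begin{pf}[Proof of Theorem \ref{main6}]
Let $Z=[0,1]\times[0,1]$ as a set, and call $\{i\}\times[0,1]$ the $i$-th \emph{block}. For distinct points of one block, put
$$
\rho((i,j),(i,j'))=\tfrac12\max\{|j-i|,|j'-i|\}.
$$
For points of different blocks put $\rho=1/2$, with the exception that $\rho((i,j),(j,i))=1$ for $i\ne j$.

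Without the exceptional pairs this is a complete ultrametric, whose only non-isolated points are the centres $(i,i)$. So $\rho$ is a complete $2$-quasi-metric. The exceptional pairs form an open subset of $Z\times Z$, since their points are isolated. They also form a closed subset, because along a convergent sequence of them the block indices $i,j$ are eventually constant. Hence $\rho$ is continuous, and $Z$ is admissible.

Suppose that $X$ is a geodesic, almost geodesically complete, boundary continuous Moebius filling of $Z$. By Lemmas \ref{visual}, \ref{nec} and \ref{deriv}, we may regard $X$ as a subspace of $\MM(Z)$ which consists of continuous functions and has boundary $Z$.

Let $\lambda=\log2$, $a=(0,\frac12)$ and $b=(1,\frac12)$, so that $c(a,b)=-2\lambda$. Take $u_n,v_n\in X$ concentrating at $a,b$. These points are isolated, so $m(u_n)=-u_n(a)$ and $m(v_n)=-v_n(b)$ for large $n$. By Lemma \ref{limits},
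$$
d(u_n,v_n)=-u_n(a)-v_n(b)-2\lambda+o(1).
$$
We have $u_n(a)\to-\infty$ and $v_n(a)\ge c(a,b)-v_n(b)\to+\infty$. So a geodesic in $X$ from $u_n$ to $v_n$ contains a point $f$ with $f(a)=-\lambda$. It satisfies
$$
f(b)\le v_n(b)+d(u_n,v_n)-d(u_n,f)\le v_n(b)+d(u_n,v_n)-f(a)+u_n(a)=-\lambda+o(1).
$$
Fix $n$ so large that $f(b)\le-\lambda/2$.

Every point of $Z$ lies outside the block of $a$ or outside the block of $b$. Hence $f=f^*\ge-2\lambda+\lambda/2$ everywhere. At a centre we have $c((i,i),.)\le-2\lambda$, and therefore
$$
f(i,i)=f^*(i,i)\le-2\lambda+3\lambda/2<0.
$$
By continuity, each $i$ has an $r_i>0$ such that $f(i,j)<0$ whenever $|j-i|<r_i$. As $[0,1]$ is uncountable, there is $r>0$ such that $r_i>r$ for infinitely many $i$. Two of these, say $i\ne j$, satisfy $|i-j|<r$. Then
$$
f(i,j)+f(j,i)<0=c((i,j),(j,i)),
$$
which contradicts $f\in\Delta$.
\end{pf}

\end{document}
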